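\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\hal}{\hat\alpha}
\newcommand{\hbe}{\hat\beta}

\title{\bf Complete One-Loop Matching of the Nondecoupling\\ Two-Higgs Doublet Model to Nonlinear Effective Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We integrate out the heavy scalars of the Two-Higgs Doublet Model at one loop in the nondecoupling regime, with approximate custodial symmetry. We obtain every term of the resulting electroweak chiral Lagrangian (HEFT) that survives the heavy-mass limit. The result is valid for arbitrary mixing angles and to all orders in the Higgs field $h$. It includes loops in which heavy scalars appear together with light scalars, gauge bosons or fermions. The tree-level Higgs functions are also given in closed form. The function multiplying the $\gamma\gamma$ and $Z\gamma$ operators is found to be $\frac1{12}\ln(1+F_U)$, where $1+F_U$ multiplies the Goldstone kinetic term. Away from alignment this corrects the $hh\gamma\gamma$ coupling given in the literature. As applications we derive sum rules for multi-Higgs couplings and a power-enhanced $t\bar thh$ interaction that persists under alignment.
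\end{abstract}

\section{Introduction}

When new scalars owe their masses to electroweak symmetry breaking, their low-energy effects do not vanish as they become heavy. The appropriate effective field theory (EFT) is then the electroweak chiral Lagrangian, or HEFT. The Two-Higgs Doublet Model (2HDM) \cite{Branco} is a standard example. Its leading HEFT couplings were obtained from amplitudes in \cite{Arco} and, for several power countings, in \cite{Dawson}. Buchalla, K\"onig, M\"uller-Salditt and Pandler \cite{BKMP} derived them by the functional method of \cite{BCCK}. They gave the first terms of each Higgs function, an algorithm for the higher ones, and the loop-induced $\gamma\gamma$ and $Z\gamma$ operators. The tree-level matching has since been refined \cite{GSW}, automated \cite{MATCHA} and extended to the amplitude for $WW\to hhh$ \cite{Barreiro}.

Much less is available at one loop, although the scalar couplings are large in this regime. Complete results exist for a heavy Standard Model (SM) Higgs boson \cite{HRM} and for a heavy singlet with parametrically small mixing \cite{DSS}. The 2HDM without a light Higgs was studied in \cite{CE}. Power-enhanced corrections to individual couplings are known \cite{KOSY}, as are effective Lagrangians for heavy scalars that do not mix with $h$ \cite{Loryon}. To our knowledge, the one-loop HEFT Lagrangian of the 2HDM has not been derived. We derive it here, for arbitrary mixing and without expanding in $h$.

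The light fields parametrize a valley of the potential, as in the EFT-submanifold picture of \cite{Cohen} (see \cite{LLZ} for a geometric treatment of one-loop matching). The calculation can be done in closed form because each point of this valley is the vacuum of a 2HDM with $h$-dependent masses and angles. Chan's derivative expansion \cite{Chan} then reduces the scalar loop to products of $2\times2$ matrices.

Section 2 sets up coordinates adapted to the valley, and Section 3 solves the tree-level matching. Section 4 contains the main result, the one-loop Lagrangian. It is tested in known limits in Section 5 and applied in Section 6. We conclude in Section 7. The derivations of the scalar loop (Appendix A), the gauge and fermion loops (Appendix B) and the integrals (Appendix C) follow at the end.

\section{2HDM scalar sector in valley coordinates}

We consider the CP-conserving model with softly broken $\mathbb Z_2$ symmetry, in the conventions of \cite{BKMP}. The masses of $h$, $H_0$, $A_0$, $H^\pm$ are $m_h$, $M_0$, $M_A$, $M_H$, and $\overline m^2=m_{12}^2/(s_\beta c_\beta)$. We abbreviate
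\begin{equation}
s_0=s_{\beta-\alpha},\quad c_0=c_{\beta-\alpha},\quad r_0=\frac{s_{2\alpha}}{s_{2\beta}},\quad
c_u=\frac{c_\alpha}{s_\beta},\quad c_d=-\frac{s_\alpha}{c_\beta},\quad \Delta=M_A^2-M_H^2 .
\end{equation}
The doublets are written as real vectors $\Phi_n\in\mathbb R^4$ with $\Phi_m\cdot\Phi_n=2\,{\rm Re}\,H_m^\dagger H_n$, and $J$ denotes multiplication by $i$. Together they form $\Phi\in\mathbb R^2\otimes\mathbb R^4$. When the quartic couplings are expressed through the masses (Appendix C of \cite{BKMP}), the potential is $V_M+V_L$ up to a constant, where
\begin{align}
V_M&=\frac{M_0^2}{8v^2}\big(\Phi^Ta\,\Phi-c_0v^2\big)^2
+\frac{M_H^2}{2v^2}\big[\Phi_1^2\Phi_2^2-(\Phi_1\cdot\Phi_2)^2\big],\qquad
a={\rm diag}\Big(\frac{c_\alpha}{c_\beta},\frac{s_\alpha}{s_\beta}\Big),\label{VM}\\
V_L&=\frac{m_h^2}{8v^2}\big(c_d\Phi_1^2+c_u\Phi_2^2-s_0v^2\big)^2
+\frac{\Delta}{2v^2}(\Phi_1\cdot J\Phi_2)^2\nonumber\\
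&\quad+\frac{\overline m^2}{2}(s_\beta\Phi_1-c_\beta\Phi_2)^2
\Big[1-\frac{(s_\beta\Phi_1+c_\beta\Phi_2)^2}{v^2s_{2\beta}^2}\Big].\label{VL}
\end{align}
The nondecoupling limit is $M_0\sim M_H\sim M\to\infty$ at fixed $v$, $\alpha$, $\beta$, $m_h$, $\overline m$, $\Delta$, gauge couplings and Yukawa couplings. As in \cite{BKMP}, the custodial breaking $\Delta$ counts as weak.

We work in Euclidean space. Omitting the gauge and fermion kinetic terms,
\begin{equation}
\cL=\tfrac12(D_\mu\Phi)^2+V_M+\cV,\qquad \cV=V_L+\bar\psi\,\cY(\Phi)\,\psi .
\end{equation}
The matrix $\cY$ is linear in $\Phi$, contains the chiral projectors, and may be of any Yukawa type. A bosonic term is translated to Minkowski space by an overall sign and one further sign per contracted index pair.

The potential $V_M$ vanishes on the valley
\begin{equation}
\Phi=\phi\equiv x(h)\otimes e,\qquad x^Ta\,x=c_0v^2,\qquad e\cdot e=1 .
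\end{equation}
Here $e$ is the real form of $U(0,1)^T$, with $U$ the Goldstone matrix. The field $h$ is the arc length along the conic $x(h)$, measured from the vacuum. We define $R$ and two angles $\hal(h)$, $\hbe(h)$ by
\begin{equation}
x=R\,\hat x,\qquad \hat x=(\cos\hbe,\sin\hbe),\qquad n=\frac{ax}{|ax|}=(\cos\hal,\sin\hal).
\end{equation}
The orthogonal unit vectors are $y=(-\sin\hbe,\cos\hbe)$ and $t=dx/dh=(-\sin\hal,\cos\hal)$. We further set
\begin{gather}
s=\sin(\hbe-\hal)=t\cdot\hat x=-n\cdot y,\qquad c=\cos(\hbe-\hal)=t\cdot y=n\cdot\hat x,\nonumber\\
r=\frac{\sin2\hal}{\sin2\hbe},\qquad w=c-2s\cot2\hbe,\qquad u=c+s^2(c+w),\\
X=M_0^2\,\frac{|ax|^2}{v^2},\qquad Y=M_H^2\,\frac{R^2}{v^2}.\nonumber
\end{gather}
The matrix $\hat a=Ra/|ax|$ equals ${\rm diag}(\cos\hal/\cos\hbe,\ \sin\hal/\sin\hbe)$. It follows that (\ref{VM}) is unchanged under
\begin{equation}\label{forminv}
(v,\alpha,\beta,M_0^2,M_H^2)\to(R,\hal,\hbe,X,Y)
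\end{equation}
for any $h$. In the bases $(t,n)$ and $(\hat x,y)$, respectively,
\begin{equation}\label{ahat}
\hat a=\begin{pmatrix}rc&-rs\\-rs&u\end{pmatrix},\qquad
\hat a=\begin{pmatrix}c&-s\\-s&w\end{pmatrix}.
\end{equation}
Let a dot over a symbol denote $R\,d/dh$. Differentiating $x=R\hat x$ and $ax=|ax|\,n$ gives
\begin{equation}\label{flow}
\dot R=sR,\quad \dot{\hbe}=c,\quad \dot{\hal}=rc,\quad \dot X=-2rsX,\quad \dot Y=2sY,\quad \dot r=2r(1+r)s .
\end{equation}

We complete $e$ to an orthonormal basis with $e_1$, $e_2$ and $e_3=Je$. The Hessian of $V_M$ at $\phi$ is diagonal in the frame
\begin{equation}\label{frame}
\Theta_h=t\otimes e,\qquad \Theta_{G_a}=\hat x\otimes e_a,\qquad \Theta_H=n\otimes e,\qquad \Theta_{\rho_a}=y\otimes e_a ,
\end{equation}
with eigenvalues $0$, $0$, $X$, $Y$. Subscripts on $\cV$ denote derivatives at $\phi$ along these directions. The symbols $V_{ij}$, $V_{ijk}$ denote the derivatives of $V_L$, with a sum over $a$ understood in $V_{\rho\rho}$ and $V_{H\rho\rho}$ outside Table~\ref{tab}. The remaining building blocks are
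\begin{equation}
k_\mu=\frac{\partial_\mu h}{R},\quad \omega_\mu=D_\mu e,\quad j=k_\mu\omega_\mu,\quad
\Xi=\omega_\mu\omega_\mu^T,\quad \nu=D^2e+\omega^2e,\quad \cF_{\mu\nu}=[D_\mu,D_\nu].
\end{equation}
The vectors $\omega_\mu$, $j$ and $\nu$ are orthogonal to $e$, with components $\omega^a_\mu=e_a\cdot\omega_\mu$ and so on. The matrix $\cF_{\mu\nu}$ acts on $\mathbb R^4$. In the usual notation
\begin{align}
\omega^2&=\tfrac12\langle D_\mu U^\dagger D_\mu U\rangle,\qquad
\tr\cF_{\mu\nu}^2=-2g^2\langle W_{\mu\nu}^2\rangle-g'^2B_{\mu\nu}^2,\nonumber\\
|\cF_{\mu\nu}e|^2&=\tfrac12g^2\langle W_{\mu\nu}^2\rangle+\tfrac14g'^2B_{\mu\nu}^2-gg'B_{\mu\nu}\langle W_{\mu\nu}UT_3U^\dagger\rangle .
\end{align}

\section{Tree-level matching in closed form}

We write $\Phi=\phi+\xi$, with $\xi$ along the heavy directions. The equations of motion (eom) are $D^2\Phi=\partial(V_M+\cV)/\partial\Phi$. Their heavy components are solved at order $M^{-2}$ by
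\begin{equation}\label{xi}
\xi_2=R\,(\zeta\,n\otimes e+y\otimes\chi),\qquad
\zeta=-\frac{c\,(rk^2+\omega^2)+\cV_H/R}{X},\qquad
\chi^a=\frac{2c\,j^a-\cV_{\rho_a}/R}{Y}.
\end{equation}
The tree-level EFT is therefore
\begin{equation}\label{tree}
\cL_{\rm tree}=\tfrac12(\partial h)^2+\tfrac12R^2\omega^2+\cV(\phi)-\tfrac12R^2\big(X\zeta^2+Y\chi^2\big)+{\cal O}(M^{-4}).
\end{equation}
Its first three terms are the leading-order Lagrangian of \cite{BKMP}, with $R^2=v^2(1+F_U)$. The corresponding eom are
\begin{equation}\label{eom}
\Box h=sR\,\omega^2+\cV_h,\qquad \nu^a=-2s\,j^a+\cV_{G_a}/R .
\end{equation}

The conic is linear in $x_1^2$ and $x_2^2$, so it is parametrized by
\begin{equation}
x_1=vc_\beta\,y_d,\qquad x_2=vs_\beta\,y_u,\qquad y_f=\sqrt{1+2c_f\tau}.
\end{equation}
The arc length is an elliptic integral,
\begin{equation}\label{arc}
\frac hv=\int_0^\tau d\tau'\,\sqrt{\frac{1-2r_0s_0\tau'}{(1+2c_u\tau')(1+2c_d\tau')}} .
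\end{equation}
Substitution into (\ref{tree}) gives all leading-order Higgs functions:
\begin{gather}
F_U=2s_0\tau,\qquad m_f(h)=m_f\,y_{u}\ \ \text{or}\ \ m_f\,y_d\quad\text{(for $f$ coupled to $H_2$ or $H_1$)},\nonumber\\
V(h)=\frac{m_h^2v^2}{2}\tau^2+\frac{\overline m^2v^2s_{2\beta}^2}{8}(y_u-y_d)^2\Big[1-\frac{(y_u+y_d)^2}{4}\Big].\label{closed}
\end{gather}
The quantities needed at one loop follow from $R\,|ax|\,c=c_0v^2$ and $r=\det\hat a$:
\begin{equation}\label{running}
X=M_0^2(1-r_0F_U),\quad Y=M_H^2(1+F_U),\quad
c=\frac{c_0}{\sqrt{(1+F_U)(1-r_0F_U)}},\quad r=r_0\frac{1+F_U}{1-r_0F_U}.
\end{equation}

\section{The one-loop effective Lagrangian}

The one-loop term of the EFT is the hard region of the functional determinant, evaluated on the solution of the heavy eom \cite{hard}. That is, the integrand is expanded for loop momenta of order $M$ and integrated in $d=4-2\epsilon$ dimensions.

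We take the fluctuations in the linear field $\Phi$. The fluctuation operator in the coordinates $(h,e,\xi)$ differs from ours by an ultralocal Jacobian and by terms proportional to the tree-level eom. The Jacobian does not contribute in dimensional regularization, and the eom terms amount to a one-loop redefinition of the light fields. Both theories are quantized in background Landau gauge. All parameters are $\overline{\rm MS}$ parameters at the scale $\mu$.

In the hard region $M$ is the only scale, and an integral without a heavy propagator vanishes. The insertions into the loop have the following mass dimensions, which coincide with their chiral dimensions:
\begin{itemize}
\item one, for a derivative or a fermion or gauge-boson mass;
\item $3/2$, for a vertex with an external fermion;
\item two, for $V_{ij}$, for the change of the scalar mass matrix due to $\xi_2$, and for the scalar--gauge mixing vertex $gD_\mu\phi$.
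\end{itemize}
A term of chiral dimension $n$ thus scales as $M^{4-n}$, up to logarithms. A loop containing a heavy scalar has $n\ge4$ if it also contains a gauge line. The same holds for a fermion line, because the term with $n=3$ is odd in the loop momentum. With both kinds of line it has $n>4$. Hence
\begin{equation}\label{main}
\cL_{\rm 1\,loop}=\frac{1}{16\pi^2}\Big(\cL^{(0)}+\cL^{(2)}+\cL^{(4)}\Big)+{\cal O}(M^{-2}),\qquad \cL^{(n)}\sim M^{4-n}.
\end{equation}
We now give the three terms. They are derived in Appendices A and B.

\subsection*{Terms growing with the heavy masses}

Let $L_X=\ln(X/\mu^2)$ and $A_X=X(L_X-1)$, and likewise for $Y$. We define
\begin{gather}
T_H=3uX,\qquad T_\rho=wX+2cY,\qquad \delta=-\frac{T_HA_X+3T_\rho A_Y}{2RX},\nonumber\\
\theta(X,Y)=\frac{X+Y}{2}-\frac{XY}{X-Y}\ln\frac XY .
\end{gather}
The quantity $\delta/16\pi^2$ is the displacement of the valley along $n$ caused by the tadpole of the heavy scalar. Then
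\begin{align}
\cL^{(0)}&=\tfrac14X^2\big(L_X-\tfrac32\big)+\tfrac34Y^2\big(L_Y-\tfrac32\big),\label{L0}\\
\cL^{(2)}&=\Big[\frac{2+c^2}{12}(r^2X+3Y)+rcR\delta\Big]k^2
+\Big[\frac{c^2}{4}(X+Y)+\frac{s^2}{2}\theta(X,Y)+cR\delta\Big]\omega^2\nonumber\\
&\quad+\delta\,\cV_H+\tfrac12\big(A_XV_{HH}+A_YV_{\rho\rho}\big).\label{L2}
\end{align}

\subsection*{Terms of order $M^0$}

With $z$ the squared loop momentum, let
\begin{equation}
p=\frac{X}{z+X},\quad q=\frac{Y}{z+Y},\quad \bar p=1-p,\quad\bar q=1-q,\quad
\dot p=-2rs\,p\bar p,\quad \dot q=2s\,q\bar q .
\end{equation}
To the directions $i=h,G_a,H,\rho_a$ we assign the weights $\cN_i=1,1,\bar p,\bar q$. All loop integrals are values of three linear maps $\br{\,\cdot\,}_n$, $n=1,2,3$, on polynomials in $p$ and $q$. These maps are fixed by (Appendix C)
\begin{equation}\label{rules}
\br{1}_n=0,\qquad \br{p^m}_n=L_X-{\sf H}_{m-1}-{\sf H}_n,\qquad pq=\frac{Xq-Yp}{X-Y},
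\end{equation}
and by the same rule for $q^m$ with $L_Y$. Here ${\sf H}_m=\sum_{l=1}^m1/l$. For $X=Y$ one sets $p=q$. The result consists of five pieces,
\begin{equation}\label{L4}
\cL^{(4)}=\cL_F+\cL_S+\cL_T+\cL_g+\cL_\psi .
\end{equation}

The operators with field strengths are
\begin{equation}\label{LF}
\cL_F=f_1\tr\cF_{\mu\nu}^2+f_2\,|\cF_{\mu\nu}e|^2+f_3\,\omega_\mu\cdot\cF_{\mu\nu}\omega_\nu+f_4\,k_\mu\,\omega_\nu\cdot\cF_{\mu\nu}e ,
\end{equation}
with coefficients
\begin{align}
f_1&=\tfrac1{24}L_Y,\nonumber\\
f_2&=\tfrac1{12}\br{s^2\bar p^2\bar q^2+c^2(\bar p^2+\bar q^2)-\bar q^4}_3,\nonumber\\
f_3&=\tfrac16\br{c^2p^2+c^2q^2\bar q^2+s^2\bar q^2(p-q)^2}_3,\label{fi}\\
f_4&=-\tfrac s3\br{r\,\varphi(p,q)-\varphi(q,p)}_3,\nonumber\\
\varphi(p,q)&=c^2\big[p^2-2p^2\bar p^2+p\bar q(q-p)+pq\bar p\bar q\big]+2s^2p\bar p^2\bar q\,(q-p).\nonumber
\end{align}
For $X=Y$, writing $L=L_X$, these reduce to $f_2=c^2(\frac53-L)/12$, $f_3=c^2(L-\frac83)/6$ and $f_4=sc^2(1-r)(L-3)/3$.

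\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
$ij$ & $S_{ij}$ & $C_{ij}-V_{ij}$\\ \hline\hline
$hh$ & $2c^2(r^2p\,k^2+q\,\omega^2)$ & $rcX\zeta$\\
$hH$ & $p\,\Box\hal+2rc\,\dot p\,k^2-2sc\,q\,\omega^2$ & $-2rsX\zeta$\\
$HH$ & $\Box p-2r^2c^2p\,k^2-2(p-s^2q)\,\omega^2$ & $T_H\zeta$\\ \hline
$GG$ & $2c^2(q\,k^2+p\,\Xi)$ & $cX\zeta$\\
$G\rho$ & $-q\,\Box\hbe-2c\,\dot q\,k^2-2sc\,p\,\Xi$ & $s(Y-X)\zeta$\\
$\rho\rho$ & $\Box q-2c^2q\,k^2+2(s^2p-q)\,\Xi$ & $T_\rho\zeta$\\ \hline
$hG$ & $2c^2(rp+q)\,j$ & $-cY\chi$\\
$h\rho$ & $-2c\,(rsp-sq+\dot q)\,j-cq\,\nu$ & $2sY\chi$\\
$HG$ & $2c\,(rsp-sq+\dot p)\,j+cp\,\nu$ & $s(Y-X)\chi$\\
$H\rho$ & $2\big[c^2(rp+q)+s(\dot q-\dot p)\big]j+s(q-p)\,\nu$ & $T_\rho\chi$\\ \hline
\end{tabular}
\caption{The symmetric matrices $S$ and $C$. Entries in the middle block are $3\times3$ matrices, with the unit matrix understood. Entries in the last block are 3-vectors. For a function $f(h)$, $\Box f=\ddot f k^2+\dot f(\Box h/R-sk^2)$.}
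\label{tab}
\end{table}

The second piece contains the remaining scalar loops with two or more insertions:
\begin{equation}\label{LS}
\cL_S=\frac1{24}\br{\mathcal Q}_3-\sum_{i,j}\Big(\frac1{12}\br{\cN_i\cN_jS_{ij}^2}_3
+\frac14\br{\cN_i\cN_jS_{ij}C_{ij}}_2+\frac14\br{\cN_i\cN_jC_{ij}^2}_1\Big).
\end{equation}
Both indices run over all eight directions, and $S$ and $C$ are listed in Table~\ref{tab}. The polynomial $\mathcal Q$ is
\begin{align}
\mathcal Q&=(k^2)^2\tr\big(E_1^4+3E_2^4\big)+4k^2\omega^2\tr\big(E_1^2BB^T+E_2^2B^TB\big)\nonumber\\
&\quad+(8j^2-4k^2\omega^2)\tr\big(E_1BE_2B^T\big)+2(\omega^2)^2\tr\big[(BB^T)^2\big],\label{Q}\\
E_1&=\begin{pmatrix}0&rcp\\ rcp&\dot p\end{pmatrix},\qquad
E_2=\begin{pmatrix}0&-cq\\-cq&\dot q\end{pmatrix},\qquad
B=\begin{pmatrix}0&-cq\\cp&s(q-p)\end{pmatrix}.\label{EB}
\end{align}
The third piece collects the tadpoles. With $\Lambda=\frac12uwX+c^2Y$,
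\begin{align}
\cL_T&=-R\zeta\big[\Box\delta-(r^2c^2k^2+\omega^2+V_{HH})\,\delta\big]
+R\,\chi\cdot\big[2(s\dot\delta-rc^2\delta)\,j+s\delta\,\nu\big]\nonumber\\
&\quad+\tfrac12R\delta\,(T_H\zeta^2+T_\rho\chi^2)
+\tfrac12A_X\big[\tfrac32u^2X\zeta^2+\Lambda\chi^2+R\zeta V_{HHH}\big]\nonumber\\
&\quad+\tfrac12A_Y\big[3\Lambda\zeta^2+\tfrac52w^2X\chi^2+R\zeta V_{H\rho\rho}\big].\label{LT}
\end{align}
Finally, the loops with a gauge boson or a fermion give
\begin{align}
\cL_g&=\tfrac38c^2R^2\Big[\big(L_X-\tfrac56\big)\big(g^2\omega^2+g'^2(\omega^3)^2\big)+\big(L_Y-\tfrac56\big)(3g^2+g'^2)\,k^2\Big],\label{Lg}\\
\cL_\psi&=\frac12\sum_{i,j}\br{\cN_i\cN_j}_2\,\bar\psi\cY_i\,\gamma_\mu\Big(\tfrac12\delta_{ij}\overleftrightarrow D_{\!\mu}+\mathcal A_{\mu,ij}\Big)\cY_j\psi
-\sum_i\br{\cN_i}_1\,\bar\psi\,\cY_i\,\overline\cY(\phi)\,\cY_i\psi .\label{Lpsi}
\end{align}
Here $\cY_i=\cY(\Theta_i)$, and $\overline\cY$ is $\cY$ with the chiral projectors interchanged. The derivative $\overleftrightarrow D=\overrightarrow D-\overleftarrow D$ acts on $\cY_j\psi$ and $\bar\psi\cY_i$. The connection $\mathcal A_{\mu,ij}=\Theta_i\cdot D_\mu\Theta_j$ is antisymmetric, and its relevant entries are
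\begin{gather}
\mathcal A_{hH}=rck,\qquad \mathcal A_{G_aH}=c\,\omega^a,\qquad \mathcal A_{H\rho_a}=s\,\omega^a,\qquad \mathcal A_{\rho_ah}=c\,\omega^a,\nonumber\\
\mathcal A_{\rho_aG_b}=ck\,\delta_{ab},\qquad \mathcal A_{\rho_a\rho_b}=e_a\cdot De_b .
\end{gather}

Equations (\ref{main})--(\ref{Lpsi}) are the main result of this paper. By (\ref{rules}), each coefficient in $\cL^{(4)}$ is linear in $L_X$ and $L_Y$ and rational in $X$ and $Y$. Its full dependence on $h$ follows from Section 3.

Within $\cL^{(4)}$ one may eliminate $\Box h$ and $\nu$ by (\ref{eom}). The fermionic operators enter through $\cL_\psi$ and through the Yukawa term in $\cV$. We have not reduced them to a minimal basis. To change the scheme, for instance to keep $v$ and $m_h$ at their physical values, one adds the finite 2HDM counterterms evaluated at $\phi+\xi$.

\subsection*{The $\gamma\gamma$ and $Z\gamma$ operators}

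In Minkowski space these terms are conventionally written as
\begin{equation}
\cL_{X,4}=\frac{e_{\rm em}^2}{16\pi^2}\Big(A_{\mu\nu}A^{\mu\nu}+\frac{1-2s_W^2}{s_Wc_W}A_{\mu\nu}Z^{\mu\nu}\Big)F_X(h).
\end{equation}
The photon does not act on $e$, so only $f_1$ contributes. Its constant part renormalizes the gauge couplings. With (\ref{running}) the remainder is
\begin{equation}\label{FX}
F_X=\frac1{12}\ln(1+F_U)=\frac{s_0}{6}\frac hv-\frac{s_0^2-c_0^2+r_0c_0^2}{12}\,\frac{h^2}{v^2}+\ldots
\end{equation}
This is the low-energy theorem \cite{SVVZ} for a charged scalar of squared mass $Y$. The linear term agrees with \cite{Arco,BKMP}, and the alignment limit agrees with \cite{BKMP}.

The quadratic term exceeds that of \cite{BKMP} by $c_0^2/12$. In the polar coordinates used there, the charged field has the mass term $Y\cos^2(\hbe-\beta)$. For $\hbe\ne\beta$ it also mixes kinetically with the charged Goldstone boson. Removing this mixing multiplies its kinetic term by $\cos^2(\hbe-\beta)$, so that the squared mass is $Y$. The mixing is omitted in \cite{BKMP}, which accounts for the difference, since $\frac1{12}\ln\cos^2(\hbe-\beta)=-c_0^2h^2/12v^2+\ldots$.

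A symmetry argument confirms (\ref{FX}). For $\alpha=\beta$ and $m_h=\overline m=0$ the bosonic Lagrangian is invariant under rotations of $(\Phi_1,\Phi_2)$, and $h$ is the associated Goldstone boson. A coupling $h^2A_{\mu\nu}A^{\mu\nu}$ is then forbidden. Equation (\ref{FX}) gives zero at this point, whereas the coefficient in \cite{BKMP} is $-1/12$.

\subsection*{Large custodial splitting}

If $\Delta\sim M^2$, the $\Delta$ term of (\ref{VL}) belongs to $V_M$. The valley is unchanged, but the three fields $\rho_a$ now have squared masses $Y_1=Y_2=Y$ and $Y_3=M_A^2R^2/v^2$. In $\delta$, (\ref{L0}) and (\ref{L2}) one makes the replacements
\[
3f(Y)\to\sum_af(Y_a),\qquad f(Y)\,\omega^2\to\sum_af(Y_a)(\omega^a)^2,\qquad A_YV_{\rho\rho}\to\sum_aA_{Y_a}V_{\rho_a\rho_a}.
\]
In addition, $\mathcal A_{\rho_{1,2}\rho_3}$ contributes $\frac12\theta(Y,Y_3)\big[(\omega^1)^2+(\omega^2)^2\big]$ to $\cL^{(2)}$. At $h=0$ this gives
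\begin{equation}
16\pi^2v^2\Delta\rho=\theta(M_H^2,M_A^2)+s_0^2\big[\theta(M_0^2,M_H^2)-\theta(M_0^2,M_A^2)\big]+\tfrac12c_0^2(M_H^2-M_A^2),
\end{equation}
which is the heavy-mass limit of the known result \cite{Grimus}. We have not evaluated $\cL^{(4)}$ for $\Delta\sim M^2$.

\section{Infrared poles and limiting cases}

\paragraph{Infrared poles.} The infrared poles of the hard region must match the ultraviolet poles of the EFT. At $z=0$ we have $p=q=1$, and the integrand of $\cL_F+\cL_S$ collapses to
\begin{equation}
-\tfrac14\tr\big(C+\tfrac12S\big)^2-\tfrac1{24}\tr\Omega_{\mu\nu}^2 .
\end{equation}
The traces run over the light directions, and $\Omega_{\mu\nu}$ is the curvature of $D_\mu$ projected onto them. For $\cV=0$, Table~\ref{tab} gives the entries of $C+\frac12S$ as
\begin{equation}
hh:\ (1-r)c^2\omega^2,\qquad hG:\ -(1-r)c^2j,\qquad GG:\ c^2\big[(1-r)k^2-\omega^2+\Xi\big].
\end{equation}
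These are the Riemann terms of the sigma model (\ref{tree}), whose sectional curvatures are $-R''/R=-(1-r)c^2/R^2$ and $(1-R'^2)/R^2=c^2/R^2$. We thus recover the scalar one-loop divergence of HEFT \cite{div} to all orders in $h$.

\paragraph{Heavy SM Higgs.} Setting $c=u=1$ and $s=k=q=A_Y=0$ leaves a single heavy doublet. With $L=L_X$ we find $f_2=(\frac56-L)/12$. The coefficient of $(\omega_\mu\cdot\omega_\nu)^2$ is $-(L-\frac{17}6)/3$, and that of $g'^2R^2(\omega^3)^2$ is $\frac38(L-\frac56)$. These reproduce the parameters $a_1$, $a_4$ and $a_0$ of \cite{HRM}, including the constants.

The coefficient of $(\omega^2)^2$ receives contributions from $\mathcal Q$, from $HH$ and from $GG$, while $\cL_T$ cancels:
\begin{equation}
\Big(\frac L{12}-\frac{11}{36}\Big)+\Big(\frac{9L}4-\frac{29}{36}\Big)+\Big(\frac L2-\frac34\Big)=\frac{17}{6}L-\frac{67}{36}.
\end{equation}
Equation (\ref{L2}) gives $v_{\rm ph}^2=R^2+X(\frac72-3L)/16\pi^2$. The one-loop on-shell Higgs mass is $M_{\rm ph}^2=X+X^2\big(3L-9+\frac{9\pi}{2\sqrt3}\big)/(16\pi^2R^2)$. Adding the tree-level term of (\ref{tree}), the Minkowski coefficient $4a_5$ of $(\omega^2)^2$ is given by
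\begin{equation}
a_5=\frac{v_{\rm ph}^2}{8M_{\rm ph}^2}+\frac1{16\pi^2}\,\frac1{24}\Big(L-\frac{79}3+\frac{27\pi}{2\sqrt3}\Big),
\end{equation}
again in agreement with \cite{HRM}.

\paragraph{Alignment.} For $c_0=0$ we have $s=1$, $r=-1$ and $R=v+h$. Take $M_0=M_H=M$. Then (\ref{L0}) and (\ref{L2}) shift the $hhh$ and $hVV$ couplings by the relative amounts $M^4/(3\pi^2m_h^2v^2)$ and $-M^2/(24\pi^2v^2)$, as in \cite{KOSY}. For $\cV=0$, after using (\ref{eom}), the four-derivative terms reduce to
\begin{equation}
\cL_S+\cL_T=-\tfrac1{45}\big[(k^2)^2-2k^2\omega^2+3(\omega^2)^2\big].
\end{equation}

\section{Phenomenological implications}

Write $F_U=2\kappa_V\,h/v+\sum_{n\ge2}\kappa_{nV}(h/v)^n$. The relation $(dR/dh)^2=1-c^2$ and (\ref{running}) give, at leading order,
\begin{equation}
\frac{v^2}{4}\Big(\frac{dF_U}{dh}\Big)^2=1+F_U-\frac{c_0^2}{1-r_0F_U},\qquad c_0^2=1-\kappa_V^2,\qquad r_0=\frac{1-\kappa_{2V}}{1-\kappa_V^2}.
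\end{equation}
The two couplings $\kappa_V$ and $\kappa_{2V}$ therefore determine every $VVh^n$ vertex, for any Yukawa type. For example,
\begin{equation}
\kappa_{3V}=-\tfrac43r_0^2c_0^2\,\kappa_V,\qquad \kappa_{4V}=-\tfrac13r_0^2c_0^2\,\big(\kappa_{2V}+6r_0\kappa_V^2\big),
\end{equation}
where the first relation agrees with the cubic term in \cite{BKMP}. By (\ref{FX}) the same two couplings fix all $\gamma\gamma h^n$ and $Z\gamma h^n$ vertices. In particular, the quadratic coefficient of $F_X$ is $(\kappa_{2V}-2\kappa_V^2)/12$. The fermion couplings obey $m_f^2(h)/m_f^2=1+(c_f/\kappa_V)F_U$, where $c_f$ is the single-Higgs coupling in SM units. The leading corrections to these relations for large $M$ are contained in (\ref{L2}).

One of these corrections survives when the single-Higgs couplings show no sign of mixing. Let $c_0$ be of one-loop size, and keep terms of relative order $M^2/16\pi^2v^2$. Then $u=w=-2\cot2\beta$, and
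\begin{equation}
\frac{\delta}{16\pi^2R}=\varepsilon\ln\frac Rv+{\rm const},\qquad
\varepsilon=\frac{3\cot2\beta\,(M_0^2+M_H^2)}{8\pi^2v^2}.
\end{equation}
At this order $m_W(h)\propto R$, and $R$ remains linear in the canonically normalized Higgs field. Integrating $\dot{\hbe}=c=c_0v^2/R^2$ and including the term $\delta\,\cV_H$ of (\ref{L2}), we find
\begin{equation}
m_t(h)\propto R\,\Big\{1+\cot\beta\Big[\frac{c_0}{2}\Big(1-\frac{v^2}{R^2}\Big)-\varepsilon\ln\frac Rv\Big]\Big\}.
\end{equation}
The choice $c_0=\varepsilon$ makes the $ht\bar t$ and $hVV$ couplings equal in SM units. It leaves the contact interaction
\begin{equation}
m_t(h)=m_t\Big[1+\kappa_V\frac hv-\varepsilon\cot\beta\,\frac{h^2}{v^2}+\ldots\Big].
\end{equation}
For fermions coupled to $H_1$, replace $\cot\beta$ by $-\tan\beta$. The effect grows as $M^2$ and enters $gg\to hh$ directly. Its possible size is limited by perturbative unitarity, which restricts $M^2\cot2\beta$.

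\section{Conclusions}

We have derived the complete one-loop HEFT Lagrangian of the nondecoupling 2HDM through order $M^0$. It is given by (\ref{main})--(\ref{Lpsi}), together with the closed tree-level expressions (\ref{tree})--(\ref{running}). No expansion in $h$ or in $c_{\beta-\alpha}$ is made. The result reproduces the scalar divergences of HEFT and the finite constants of the heavy-Higgs SM in the checks above. It also corrects the known $hh\gamma\gamma$ and $hhZ\gamma$ couplings away from alignment.

The terms of order $M^0$ assume that $M_A^2-M_H^2$ stays fixed as $M$ grows, while the power-enhanced terms were obtained for any splitting. The loop expansion requires $M$ to lie well below $4\pi v$. For operators already present at leading order, two-loop terms growing with $M$ can compete with $\cL^{(4)}$, and these remain to be computed.

\appendix
\numberwithin{equation}{section}

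\section{The scalar loop}

Let $\mathcal M=(V_M+V_L)''$, evaluated at $\phi+\xi$, and $N=(z+\mathcal M)^{-1}$. Subscripts $\mu,\nu$ on matrices denote covariant derivatives. For an arbitrary matrix $\mathcal M$, Chan's expansion \cite{Chan} through four derivatives reads
\begin{align}
\tfrac12{\rm Tr}\ln(-D^2+\mathcal M)=\int\! d^dx\int_\ell\tr\Big\{&-\frac12\ln N+\frac{z}{2d}N_\mu N_\mu
+\frac{z^2}{d(d+2)}\Big[2N_\mu N_\mu N_\nu N_\nu-(N_\mu N_\nu)^2\nonumber\\
&-2(NN_{\mu\mu})^2-4\cF_{\mu\nu}NN_\mu N_\nu N-(\cF_{\mu\nu}N^2)^2\Big]\Big\},\label{chan}
\end{align}
where $\int_\ell=\int d^d\ell/(2\pi)^d$ and $z=\ell^2$.

We expand $\mathcal M=\mathcal M_0+C+\mathcal M_4+\ldots$ in chiral dimension. From now on $N$ refers to $\mathcal M_0=V_M''(\phi)$. With $P=ee^T$ and $\bar P=1-P$,
\begin{equation}
zN=\cN=1-\cK,\qquad \cK=K_1\otimes P+K_2\otimes\bar P,\qquad K_1=p\,nn^T,\qquad K_2=q\,yy^T .
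\end{equation}
The first term of (\ref{chan}) gives (\ref{L0}). The terms of chiral dimension two and four are
\begin{align}
&\int_\ell\tr\Big\{\frac{z}{2d}N_\mu N_\mu+\frac12NC\Big\},\label{o2}\\
&\int_\ell\tr\Big\{\frac{z^2}{d(d+2)}\big[\ldots\big]+\frac zdN_{\mu\mu}NCN-\frac14(NC)^2+\frac12N\mathcal M_4\Big\}.\label{o4}
\end{align}
The bracket is that of (\ref{chan}), and the second term of (\ref{o4}) has been integrated by parts.

\paragraph{Derivatives of $\cK$.} From (\ref{flow}) we have $\dot n=rc\,t$, $\dot t=-rc\,n$, $\dot y=-c\,\hat x$ and $\dot{\hat x}=c\,y$. Hence $\dot K_1$ is the matrix $E_1$ of (\ref{EB}) in the basis $(t,n)$, and $\dot K_2$ is $E_2$ in the basis $(\hat x,y)$. The difference $K_1-K_2$ is $B$, with rows $(t,n)$ and columns $(\hat x,y)$. Using
\[
P_\mu=\omega_\mu e^T+e\,\omega_\mu^T,\qquad P_{\mu\mu}=2\Xi-2\omega^2P+\nu e^T+e\nu^T,
\]
we obtain
\begin{align}
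\cK_\mu&=k_\mu E+O_\mu,\qquad E=\dot K_1\otimes P+\dot K_2\otimes\bar P,\qquad O_\mu=(K_1-K_2)\otimes P_\mu,\\
S\equiv\cK_{\mu\mu}&=\Box K_1\otimes P+\Box K_2\otimes\bar P+2(\dot K_1-\dot K_2)\otimes(je^T+ej^T)+(K_1-K_2)\otimes P_{\mu\mu}.
\end{align}
The matrix elements of $S$ in the frame (\ref{frame}) are those of Table~\ref{tab}.

\paragraph{The mass matrix.} By (\ref{forminv}), the Hessian of the first term of $V_M$ at $\phi+\xi_2$ is
\begin{equation}
X\Big[\Big(n\otimes e+\frac{\hat a\xi_2}{R}\Big)\Big(n\otimes e+\frac{\hat a\xi_2}{R}\Big)^T
+\Big(\zeta+\frac{u\zeta^2+w\chi^2}{2}\Big)\hat a\otimes1\Big].
\end{equation}
For the second term we use the components of $\Phi$ along $\hat x$ and $y$. Divided by $R$, these are $\Phi_x=(1+c\zeta)e$ and $\Phi_y=\chi-s\zeta e$. The $xx$, $yy$ and $xy$ blocks of the Hessian are
\begin{equation}
Y(\Phi_y^2-\Phi_y\Phi_y^T),\qquad Y(\Phi_x^2-\Phi_x\Phi_x^T),\qquad Y(2\Phi_x\Phi_y^T-\Phi_y\Phi_x^T-\Phi_x\cdot\Phi_y).
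\end{equation}
With (\ref{ahat}), the terms linear in $\zeta$ and $\chi$ give the last column of Table~\ref{tab}.

Only the heavy diagonal elements of $\mathcal M_4$ are needed. They consist of the quadratic terms above, the first variation of $V_L''$, and the next-order shift $\xi_4$. With $H_4=\Theta_H\cdot\xi_4$,
\begin{align}
(\mathcal M_4)_{HH}&=\tfrac32u^2X\zeta^2+\Lambda\chi^2+R\zeta V_{HHH}+T_HH_4/R,\nonumber\\
\textstyle\sum_a(\mathcal M_4)_{\rho_a\rho_a}&=3\Lambda\zeta^2+\tfrac52w^2X\chi^2+R\zeta V_{H\rho\rho}+3T_\rho H_4/R .\label{M4}
\end{align}
Terms odd in $\rho_a$ are excluded by charge conservation and CP. The heavy eom at this order is
\begin{equation}\label{H4}
XH_4=\Theta_H\cdot D^2\xi_2-\tfrac12R\,(T_H\zeta^2+T_\rho\chi^2)-R\zeta V_{HH}.
\end{equation}

\paragraph{Two derivatives.} We have
\begin{equation}
\tr\cK_\mu\cK_\mu=k^2\big(\dot p^2+2r^2c^2p^2+3\dot q^2+6c^2q^2\big)+2\omega^2\big(c^2p^2+c^2q^2+s^2(p-q)^2\big).
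\end{equation}
Multiplied by $16\pi^2$, the first term of (\ref{o2}) is $\frac18\int_0^\infty dz\,\tr\cK_\mu\cK_\mu$, which converges. The required integrals over $z$ of $p^2$, $p^2\bar p^2$ and $(p-q)^2$ are $X$, $X/3$ and $2\theta(X,Y)$. The second term of (\ref{o2}) gives $-RX\delta\zeta+\frac12(A_XV_{HH}+A_YV_{\rho\rho})$. The sum is (\ref{L2}).

\paragraph{Four derivatives.} We insert $\cK_\mu=k_\mu E+O_\mu$ into $\mathcal Q=\tr[2\cK_\mu\cK_\mu\cK_\nu\cK_\nu-(\cK_\mu\cK_\nu)^2]$. With $O_k=k_\mu O_\mu$, the mixed terms are
\begin{equation}
4k^2\tr(E^2O_\mu O_\mu)-2k^2\tr(EO_\mu EO_\mu)+4\tr(EO_kEO_k).
\end{equation}
The term of order $O^4$ follows from $2\tr(P_\mu P_\mu)^2-\tr(P_\mu P_\nu)^2=2(\omega^2)^2$. This gives (\ref{Q}). The terms of (\ref{o4}) that contain $S$ and $C$ complete (\ref{LS}).

For the field strengths, let $N_1={\rm diag}(1,\bar p)$ and $N_2={\rm diag}(1,\bar q)$. Let $\mathcal O=\big(\begin{smallmatrix}s&c\\c&-s\end{smallmatrix}\big)$ be the overlap of the bases $(t,n)$ and $(\hat x,y)$. The antisymmetric part of $\cK_\mu\cK_\nu$ is that of $O_\mu O_\nu+k_\mu[E,O_\nu]$. Therefore
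\begin{align}
\tr(\cF_{\mu\nu}\cN^2)^2&=\tr N_2^4\,\big(\tr\cF_{\mu\nu}^2+2|\cF_{\mu\nu}e|^2\big)-2\tr(N_1^2\mathcal ON_2^2\mathcal O^T)\,|\cF_{\mu\nu}e|^2,\nonumber\\
\tr(\cF_{\mu\nu}\cN\cK_\mu\cK_\nu\cN)&=-\tr(N_2^2B^TB)\;\omega_\mu\cdot\cF_{\mu\nu}\omega_\nu\nonumber\\
&\quad+2\tr\big[N_1(E_1B-BE_2)N_2\mathcal O^T\big]\,k_\mu\,\omega_\nu\cdot\cF_{\mu\nu}e .
\end{align}
The last $2\times2$ trace equals $s[r\varphi(p,q)-\varphi(q,p)]$. Together with $\br{\bar q^4}_3=-L_Y$, this gives (\ref{fi}).

The last term of (\ref{o4}), multiplied by $16\pi^2$, is $\frac12A_X(\mathcal M_4)_{HH}+\frac12A_Y\sum_a(\mathcal M_4)_{\rho_a\rho_a}$. Its $H_4$ part is $-\delta XH_4$. We insert (\ref{H4}) and integrate by parts, using
\begin{align}
\Theta_H\cdot D^2(\delta\,\Theta_H)&=\Box\delta-(r^2c^2k^2+\omega^2)\,\delta,\nonumber\\
\Theta_{\rho_a}\cdot D^2(\delta\,\Theta_H)&=-2(s\dot\delta-rc^2\delta)\,j^a-s\delta\,\nu^a .
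\end{align}
With the remaining terms of (\ref{M4}), the result is (\ref{LT}).

\section{Loops with gauge bosons and fermions}

Let $\eta$ and $b^A_\mu$ be the scalar and gauge fluctuations, and $t_A$ the real antisymmetric generators including the couplings. For $D_\mu b_\mu=0$, the mixing term is $-2b_\mu^A\,\eta\cdot t_AD_\mu\phi$. Two such vertices already have chiral dimension four, so both propagators are taken at leading order. The contribution is
\begin{equation}
-2\Big(1-\frac1d\Big)\sum_{i,A}\int_\ell\frac{\cN_i}{z^2}\,\big(\Theta_i\cdot t_AD_\mu\phi\big)^2 .
\end{equation}
For a heavy direction the prefactor and integral give $\frac32(L_i-\frac56)/16\pi^2$. From $D_\mu\phi=R(k_\mu t\otimes e+\hat x\otimes\omega_\mu)$, the projections onto $\Theta_H$ and $\Theta_{\rho_a}$ are $Rc\,e\cdot t_A\omega_\mu$ and $Rc\,k_\mu\,e_a\cdot t_Ae$. The vectors $t_Ae$ are $g/2$ times an orthonormal triad for $SU(2)_L$, and $(g'/2)\,e_3$ for hypercharge. Summing over $A$ gives (\ref{Lg}).

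The loop with one fermion line is
\[
-\iint\bar\psi\cY_i(x)\,S_F(x,x')\,\cY_j\psi(x')\,G_{ij}(x,x').
\]
To first order in derivatives and in the fermion mass, the momentum-space propagators are
\begin{equation}
S_F(\ell)=\frac{-i\gamma\cdot\ell+\overline\cY(\phi)}{z},\qquad
G_{ij}(\ell)=\frac{\delta_{ij}\,\cN_i}{z}+\frac{2i\,\ell_\mu\mathcal A_{\mu,ij}\,\cN_i\cN_j}{z^2},
\end{equation}
with the background fields taken at $(x+x')/2$. There are three contributions.
\begin{itemize}
\item Expanding in the external momentum gives the derivative term, with coefficient $(1-2/d)\int_\ell\cN_i/z^2$. Multiplied by $16\pi^2$, this is $\frac14-\frac12L_i=\frac12\br{\cN_i^2}_2$ for heavy $i$.
\item The connection term has coefficient $(2/d)\int_\ell\cN_i\cN_j/z^2$.
\item The mass term has coefficient $-\int_\ell\cN_i/z^2$.
\end{itemize}
Their sum is (\ref{Lpsi}).

\section{Loop integrals}

With the $\overline{\rm MS}$ measure,
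\begin{equation}
16\pi^2\int_\ell\frac{p^m}{z^2}=\frac{e^{\gamma_E\epsilon}}{\Gamma(2-\epsilon)}\,
\frac{\Gamma(-\epsilon)\Gamma(m+\epsilon)}{\Gamma(m)}\Big(\frac{\mu^2}{X}\Big)^\epsilon
=-\frac1\epsilon+L_X-{\sf H}_{m-1}-1+{\cal O}(\epsilon).
\end{equation}
The integral with $m=0$ is scaleless, and mixed monomials are reduced by partial fractions. We use $1/d=\frac14(1+\frac\epsilon2+\ldots)$ and $1/[d(d+2)]=\frac1{24}(1+\frac{5\epsilon}6+\ldots)$. For any polynomial $f(p,q)$, the finite parts are then
\begin{equation}
16\pi^2\int_\ell\frac{f}{z^2}\times\Big\{1,\ \frac1d,\ \frac1{d(d+2)}\Big\}\ \longrightarrow\
\Big\{\br f_1,\ \frac14\br f_2,\ \frac1{24}\br f_3\Big\},
\end{equation}
with the rules (\ref{rules}). The poles are removed by the $\overline{\rm MS}$ counterterms of the 2HDM and of the EFT. Since $\xi$ does not depend on $d$, these counterterms leave no finite remainder. Similarly, $16\pi^2\int_\ell(z+X)^{-1}\to A_X$.

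\end{document}
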